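\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}{\mathcal{N}}
\newcommand{\tbs}{\mathcal{T}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\bud}{\mathrm{bud}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\church}[1]{\underline{#1}}

\title[The exact length of visible interaction]{The exact length of visible interaction,\\ with sharp bounds for linear head reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Game semantics, interaction skeletons, linear head reduction, complexity}

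\begin{document}

\begin{abstract}
We determine the exact maximal length of an interaction between two bounded visible strategies in Hyland-Ong games, for all sizes of the strategies and all arena depths, finite or not. The maximum is attained by an explicit greedy play, and it counts the leaves of a binary tree given by a short recursion. At depth three this proves a conjecture of Clairambault. In general it yields both the height of the tower of exponentials and, within absolute constant factors, its top. It also shows that depth stops mattering once it exceeds the size of the smaller strategy.

The proofs rest on one identity, which describes all the reductions of an interaction skeleton in terms of the skeleton obtained by lowering every label by one. We deduce the exact worst case for skeletons of given depth, order and maximum, and for linear head reduction of $\eta$-long strongly locally scoped terms. For arbitrary simply-typed terms, we correct the known bound in terms of height and determine the top of the tower within an additive constant.
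\end{abstract}

\maketitle

\section{Introduction}

The running time of a simply-typed program is bounded by a tower of exponentials whose height depends on its types \cite{schw91,beck}. Game semantics \cite{ho} turns this into a question free of syntax. Two visible strategies have sizes $n$ and $p$, and they interact at depth at most $d$: what is the greatest length $N_d(n,p)$ of their interaction? Clairambault \cite{cla11,cla15} reduced the question to a rewriting system on labelled trees, the \emph{interaction skeletons}, and proved that $N_d(n,p)=2_{d-2}^{\Theta(n\log p)}$ for fixed $d\geq 3$. For $n$ and $p$ large compared with $d$, his estimates place $N_d(n,p)$ between two towers of height $d-3$, with tops $(p-d+2)^{n-d+1}$ and about $2p^n$. The ratio of these tops is exponential in $n$. For $d=3$ he conjectured an exact formula from computer experiments, and he left open both its proof and its extension to greater depths.

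We solve this problem exactly, for all $n$, $p$ and $d$, including $d=\infty$. We describe a longest play and compute its length by a recursion that involves no maximization (Theorem~\ref{thm:games}). The case $d=3$ is the conjectured formula. In general, putting $e=\min(d,n+1,p+1)$, we find that $N_d(n,p)=N_e(n,p)$, and that for $e\geq 3$
\[
2_{e-3}^{B/2}\;\leq\; N_d(n,p)\;\leq\; 2_{e-3}^{4B},
\qquad\text{where } B=(p-e+3)^{\,n-e+2}.
\]
The main theorem of \cite{cla15} bounds the reductions of a skeleton of depth $\ell$, order $r\geq 2$ and maximum $m$ by $2_{r-2}^{(m+1)^\ell}$. Here too we compute the exact worst case. For $r,m\geq 3$ and $\ell\geq 2$ it is
\[
2_{r-2}^{\Theta((m-r+1)^{\ell-1}\log(m-r+1))}\quad\text{if } m>r,
\qquad\qquad
2_{m-2}^{\Theta(\ell\log\ell)}\quad\text{if } m\leq r,
\]
with absolute constants (Theorem~\ref{thm:skel}). In particular, the tower is lower than the known one when $m<r$.

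These results carry over to linear head reduction. The worst case for skeletons is attained exactly by $\eta$-long strongly locally scoped terms. Without $\eta$-longness we obtain the top of the tower within a constant factor. For arbitrary terms, the bound by order and height stated in \cite{cla15} is false, as Example~\ref{ex:counter} shows. With a corrected notion of height, we prove that the worst case at order $r$ and height $h$ lies between $2_r^{h-4}$ and $2_r^{h+2}$.

\emph{Related works.} Finiteness of bounded interaction is due to Coquand \cite{coq95}, and in arena games to Clairambault and Harmer \cite{ch10}. The estimate of \cite{cla15} is also the one used in the more recent \cite[Theorem 6.7]{cla24}. Aschieri \cite{asch} bounds interactions by a tower whose height is governed by the backtracking level of the strategies. That parameter is finer than depth, so his bound can be smaller than ours on particular strategies; it does not determine $N_d(n,p)$. Removing one level at a time is the usual plan of cut elimination. Our \emph{profiles} are modelled on Beckmann's expanded reduction trees \cite{beck}, in the form given by the rule \textsc{Red} of \cite{cla15}. Those works retain only the height of such a tree. We keep the whole tree and lower node labels together with edge labels, which turns their inequalities into an identity.

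\emph{Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:games} relates plays to skeletons and states our result on games. Section~\ref{sec:skel} contains the exact analysis of skeletons, and Section~\ref{sec:lhr} applies it to linear head reduction.

\section{Preliminaries}\label{sec:prelim}

\subsection{The $\lambda$-calculus}
We use simple types over one base type $\iota$, with a constant $\bot_A$ at each type $A$. Bound variables are distinct from each other and from free ones. The \textbf{level} of a type is given by $\lv(\iota)=0$ and $\lv(A\to B)=\max(\lv(A)+1,\lv(B))$. The level of a term is that of its type, and its \textbf{order} is the greatest level of a subterm. Put $A_0=\iota$ and $A_{j+1}=A_j\to A_j$. For $j\geq 2$, $\church{k}_j$ is the Church numeral $k$ of type $A_j$, and $\id$ is an identity term.

\subsection{Growth rates}
We set $2_0^x=x$ and $2_{k+1}^x=2^{2_k^x}$. Logarithms have base $2$, and the maximum of the empty set is $0$.

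\section{Visible pointer structures and interaction skeletons}\label{sec:games}

\subsection{Visible pointer structures}
We use Coquand's presentation \cite{coq95}. A \textbf{visible pointer structure} of length $J+1$ consists of moves $0,\dots,J$ and pointers $\varphi(j)\in V_{j-1}$ for $1\leq j\leq J$, where
\[
V_{-1}=\emptyset,\qquad V_0=\{0\},\qquad V_j=V_{\varphi(j)-1}\cup\{j\}.
\]
Even moves belong to Opponent and odd moves to Player. The set $V_j$ consists of the moves of the same parity as $j$ in the view of the player who moves next. The \textbf{depth} of a move is given by $\delta(0)=0$ and $\delta(j)=\delta(\varphi(j))+1$. Given $n,p\geq 1$, the \textbf{budget} $\bud(j)$ is $n+1-|V_j|$ for even $j$, and $p+1-|V_j|$ for odd $j$.

All budgets are positive exactly when all P-views have length at most $2n$ and all O-views have length at most $2p+1$. Following \cite{cla15}, $N_d(n,p)$ is the greatest length of a visible pointer structure with positive budgets and depths at most $d$. We also allow $d=\infty$.

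The \textbf{greedy play} continues after move $j$ with the pointer $k\in V_j$ that maximizes
\[
\min\bigl(\bud(j),\ d-\delta(k),\ \bud(j+1)+\tfrac12\bigr),
\]
where $\bud(j+1)$ is the budget that this choice would produce. Ties go to the largest $k$. The play stops when the selected move would have budget $0$.

\subsection{Interaction skeletons}
A \textbf{skeleton} \cite{cla15} is a finite ordered tree with nodes and edges labelled by natural numbers. We write $a=n[\{d_1\}a_1,\dots,\{d_k\}a_k]$ for the skeleton with root $\rt(a)=n$ and children $a_i$, attached by edges labelled $d_i$. A single node is written $n$. The skeleton $a\cdot_e b$ is $a$ with a new last child $\{e\}b$, and $a^-$ is $a$ with its root lowered by one. Reduction is given by
\[
a\leadsto a_i\cdot_{d_i-1}a^-\qquad\text{whenever } n\geq 1 \text{ and } d_i\geq 1.
\]
The \textbf{norm} $\norm(a)$ is the length of a longest reduction of $a$. It is finite, and it does not decrease when labels are raised or children are added \cite[Theorem 4.16, Lemma 4.1]{cla15}.

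The following correspondence is known \cite{cla11}. We give its proof to fix the count of moves.

\begin{prop}\label{prop:corr}
For $n,p\geq 1$ and $2\leq d<\infty$, we have $N_d(n,p)=\norm(n[\{d\}p])$.
\end{prop}
\begin{proof}
Attach to move $j$ the skeleton $a^j=\bud(j)[\{d-\delta(k)\}c^k\mid k\in V_j]$. Here the children are listed by increasing $k$, $c^0=p$, and $c^k=(a^{k-1})^-$ for $k\geq1$. Then $a^0=n[\{d\}p]$. If $\varphi(j+1)=k$, the definition of $V_{j+1}$ gives $a^{j+1}=c^k\cdot_{d-\delta(k)-1}(a^j)^-$. So the admissible structures with $J+1$ moves correspond to the reductions with $J$ steps in which all roots are positive.

The least element of $V_j$ has depth $0$ or $1$. As $d\geq2$, each such reduction can therefore be continued. Hence a maximal reduction ends at its first root $0$, and its number of steps is its number of positive roots.
\end{proof}

We can now state our result on games. The binary trees $t_d(n,p)$ are defined in \eqref{eq:t}, and $L(t)$ is the number of leaves of $t$. The proof is in Section~\ref{sec:situations}.

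\begin{thm}\label{thm:games}
Let $n,p\geq 1$, $2\leq d\leq\infty$ and $e=\min(d,n+1,p+1)$.
\begin{enumerate}
\item The greedy play has length $N_d(n,p)$, and $N_d(n,p)=N_e(n,p)$.
\item We have $N_2(n,p)=2n$, and $N_d(n,p)=2L(t_{d-1}(n-1,p-1))$ for $3\leq d<\infty$. In particular, $N_3(n,p)=2(1+p+\dots+p^{n-1})$.
\item If $d\geq 3$ and $n,p\geq 2$, then
\[
\frac{p-1}{p+10}\cdot\frac{N_d(n,p)}{2}\;\leq\;\log N_{d+1}(n+1,p+1)\;\leq\;\frac{N_d(n,p)}{2}+\log(p+3).
\]
\item If $e\geq 3$, put $q=p-e+3$ and $\nu=n-e+2$. Then
\[
2_{e-3}^{(q-1)q^{\nu-1}}\leq N_d(n,p)\leq 2_{e-3}^{4q^\nu}.
\]
\end{enumerate}
\end{thm}

The formula for $N_3$ is the conjecture of \cite{cla11} and \cite[Remark 4.18]{cla15}; the version in \cite{cla11} counts one more move, the one of budget $0$. By (3), $\log N_{d+1}(n+1,p+1)\sim N_d(n,p)/2$ as $p\to\infty$, uniformly in $d\geq 3$ and $n\geq2$.

\section{Skeletons and their exact analysis}\label{sec:skel}

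\subsection{Profiles}
The norm alone is too coarse to satisfy a recursion. We therefore record all the reductions of a skeleton, together with the effect of lowering the root at any moment.

\begin{defi}
\textbf{Profiles} are generated by $t::=\nil\mid S*t$, where $S$ is a finite set of profiles. Their \textbf{length} is given by $\|\nil\|=0$ and $\|S*t\|=\max_{s\in S}(1+\|s\|)$. The profile of a skeleton is
\[
G(a)=\nil\ \text{ if }\rt(a)=0,\qquad G(a)=\{G(b)\mid a\leadsto b\}*G(a^-)\ \text{ otherwise}.
\]
\end{defi}

This is a recursion on the pair $(\norm(a),\rt(a))$, ordered lexicographically, and ``induction on $a$'' will refer to this ordering. Clearly $\norm(a)=\|G(a)\|$.

Let $\leq$ be the least preorder on profiles such that:
\begin{enumerate}
\item[(O1)] $\nil\leq t$;
\item[(O2)] $s\leq S*t$ for all $s\in S$;
\item[(O3)] $S*t\leq S'*t'$ whenever $S\leq S'$ and $t\leq t'$.
\end{enumerate}
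For sets, $S\leq S'$ means that each element of $S$ is below some element of $S'$. We write $\simeq$ for the associated equivalence, on profiles and on sets. The three rules respect length, so $s\leq t$ implies $\|s\|\leq\|t\|$. By (O2), $a\leadsto b$ implies $G(b)\leq G(a)$.

\begin{lem}\label{lem:dead}
For skeletons $b,c$ and $e\geq 0$:
\begin{enumerate}
\item $G(c\cdot_0 b)\simeq G(c)$;
\item $G(c\cdot_e 0)\leq G(c\cdot_e b)$, with equivalence if $e=0$, $\rt(b)=0$ or $\rt(c)=0$;
\item $G(c\cdot_e 0)\simeq G(c)$ if some edge at the root of $c$ has a positive label.
\end{enumerate}
\end{lem}
\begin{proof}
We use a variant of the embedding of \cite{cla15}. Let $a\sqsubseteq a'$ hold if $\rt(a)=0$, or if $\rt(a)\leq\rt(a')$ and each child $\{d\}x$ of $a$ with $d\geq 1$ is matched by a child $\{d'\}x'$ of $a'$ with $d'\geq 1$. Matching means that either $\rt(x)=0$, or $d\leq d'$ and $x\sqsubseteq x'$.

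Suppose $a\sqsubseteq a'$ and $\rt(a)\geq1$. Then $a^-\sqsubseteq a'^-$, and for matched children we have $x\cdot_{d-1}a^-\sqsubseteq x'\cdot_{d'-1}a'^-$. By induction on $a$ and (O3), $a\sqsubseteq a'$ thus implies $G(a)\leq G(a')$. Each inequality in the statement is an instance of this.
\end{proof}

\subsection{The derivative of a skeleton}
For $a=n[\{d_1\}a_1,\dots,\{d_k\}a_k]$ with $n\geq1$, define the \textbf{derivative} $\partial a$ and the set of \textbf{exits} $K(a)$ by
\begin{align*}
\partial a&=(n-1)[\{d_i-1\}\partial a_i\mid d_i\geq 1,\ \rt(a_i)\geq 1],\\
K(a)&=\{G(a_i\cdot_{d_i-1}0)\mid d_i\geq 1\}.
\end{align*}
The idea is as follows. A step with $n=1$ or $d_i=1$ leaves behind a child that is of no further use, so it amounts to a jump to $a_i$. The other useful steps are steps of $\partial a$, and a jump can undo such a step at the price of lowering the root. A long reduction of $a$ should therefore traverse the profile of $\partial a$ depth first, and then take an exit. The next operator describes this traversal.

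\begin{defi}
For a profile $t$ and a finite set $K$ of profiles, define $\Phi(t,K)$ by recursion on $t$. Set $\Phi(\nil,K)=K*\nil$ and, writing $u=\Phi(t,K)$,
\[
\Phi(\emptyset*t,K)=K*u,\qquad
\Phi(S*t,K)=\{\Phi(s,\{u\})\mid s\in S\}*u\quad(S\neq\emptyset).
\]
\end{defi}

\begin{lem}[Monotonicity]\label{lem:mono}
\leavevmode
\begin{enumerate}
\item $\Phi(t,K)$ has the form $S'*u$ with $K\leq S'$. Hence $K\leq\{\Phi(t,K)\}$.
\item If $t\leq t'$ and $K\leq K'$, then $\Phi(t,K)\leq\Phi(t',K')$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use induction on $t$. The only nontrivial case is $S*t$ with some $s\in S$. There the induction hypothesis, used twice, gives $K\leq\{u\}\leq\{\Phi(s,\{u\})\}$.

(2) Monotonicity in $K$ follows from (O3) by induction on $t$. Next write $t\preceq t'$ if $\Phi(t,K)\leq\Phi(t',K)$ for all $K$. It suffices to show that this preorder satisfies the three rules.

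Rule (O1) follows from (1). For (O2), if $s\in S$ and $u=\Phi(t,K)$, then
\[
\Phi(s,K)\leq\Phi(s,\{u\})\leq\Phi(S*t,K).
\]
For (O3), we have $u\leq u'=\Phi(t',K)$. If $S=\emptyset$, then $K*u\leq\Phi(S'*t',K)$ by (1). Otherwise each $s\in S$ has some $s'\in S'$ with $s\preceq s'$, and then $\Phi(s,\{u\})\leq\Phi(s',\{u'\})$.
\end{proof}

\begin{thm}[Derivation]\label{thm:deriv}
For every skeleton $a$ with a positive root,
\[
G(a)\simeq\Phi(G(\partial a),K(a)).
\]
\end{thm}
\begin{proof}
We use induction on $a=n[\{d_1\}a_1,\dots,\{d_k\}a_k]$. Put $K=K(a)$, and $b_i=a_i\cdot_{d_i-1}a^-$ for $d_i\geq1$. Call such an index $i$ \emph{strong} if $n\geq 2$, $d_i\geq2$ and $\rt(a_i)\geq 1$, and \emph{weak} otherwise. By Lemma~\ref{lem:dead}(2),
\begin{equation}\label{eq:weak}
G(b_i)\simeq G(a_i\cdot_{d_i-1}0)\in K\qquad\text{for weak } i.
\end{equation}
If $n=1$, all indices are weak and $G(\partial a)=\nil$. Then $G(a)\simeq K*\nil$, as required.

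Let $n\geq2$, and put $u=G(a^-)$. We have $K(a^-)=K$ and $\partial(a^-)=(\partial a)^-$. So the induction hypothesis gives $u\simeq\Phi(G((\partial a)^-),K)$, whence $K\leq\{u\}$. The reducts of $\partial a$ are exactly the skeletons
\[
\partial a_i\cdot_{d_i-2}(\partial a)^-=\partial b_i,\qquad i\text{ strong}.
\]
If no index is strong, \eqref{eq:weak} gives $G(a)\simeq K*u$, which is the required formula.

Now let $i$ be strong. We claim that $K(b_i)\simeq\{u\}$. The last child of $b_i$ contributes the exit $G(a^-\cdot_{d_i-2}0)$, which is equivalent to $u$ by Lemma~\ref{lem:dead}(3). Any other exit is $G(c\cdot_{e-1}0)$ for a child $\{e\}c$ of $a_i$ with $e\geq1$. The roots of $a^-$ and $a_i$ are positive, so $a^-$ reduces in two steps, selecting $a_i$ and then $c$, to a skeleton $c\cdot_{e-1}c'$. By Lemma~\ref{lem:dead}(2) and (O2), this exit is below $u$. This proves the claim.

The induction hypothesis for $b_i$ and Lemma~\ref{lem:mono} now give
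\begin{equation}\label{eq:strong}
G(b_i)\simeq\Phi(G(\partial b_i),\{u\})\quad\text{and}\quad K\leq\{u\}\leq\{G(b_i)\}\qquad\text{for strong } i.
\end{equation}
By \eqref{eq:weak} and \eqref{eq:strong}, the weak reducts are dominated by the strong ones. Therefore
\[
G(a)\simeq\{\Phi(G(\partial b_i),\{u\})\mid i\text{ strong}\}*u\simeq\Phi(G(\partial a),K).\qedhere
\]
\end{proof}

Both $\partial a$ and the skeletons $a_i\cdot_{d_i-1}0$ have a smaller sum of node labels than $a$. So the theorem computes the norm of any skeleton by a recursion that never runs the reduction.

\subsection{A longest reduction}
The \textbf{priority} of the $i$th child of $a=n[\{d_1\}a_1,\dots,\{d_k\}a_k]$ is
\[
\pi_i=\min(2n,\ 2d_i,\ 2\,\rt(a_i)+1).
\]
The child can be selected if and only if $\pi_i\geq1$, and $i$ is strong if and only if $\pi_i\geq 3$. The \textbf{greedy reduction} always selects the last child of maximal priority.

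Call $a$ \textbf{nested} if its children are nested and, for all $j<i$, the skeleton $a_i$ has a child $\{e\}c$ such that $e\geq d_i$, $\rt(c)\geq n$, and $\{d_j\}a_j$ is a child of $c$. A skeleton with at most one child at each node is nested.

\begin{prop}\label{prop:greedy}
The greedy reduction of a nested skeleton is a longest reduction.
\end{prop}
\begin{proof}
Nestedness is preserved by lowering the root. It is preserved by reduction: in $a_i\cdot_{d_i-1}a^-$, the condition on the new child $a^-$ is witnessed by its own child $\{d_i\}a_i$. It is also preserved by $\partial$: if $a_j$ and $a_i$ survive in $\partial a$, then so does the witness, since $e\geq d_i\geq1$ and $\rt(c)\geq n\geq1$.

So it suffices to prove that $G(b_j)\leq G(b_i)$ whenever $a$ is nested, $\pi_j\geq1$ and $(\pi_j,j)<(\pi_i,i)$ lexicographically. We use induction on $n$.
\begin{itemize}
\item If $\pi_j=1$, then $G(b_j)=\nil$.
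\item If $\pi_j=2<\pi_i$, use \eqref{eq:weak} and \eqref{eq:strong}.
\item If $\pi_j=\pi_i=2$, then $j<i$. By nestedness, $b_i$ reduces in two steps, selecting $c$ and then $a_j$, to a skeleton $a_j\cdot_{d_j-1}c'$. Use \eqref{eq:weak}, Lemma~\ref{lem:dead}(2) and (O2).
\item If $\pi_j\geq3$, both children survive in $\partial a$, with priorities lowered by $2$. The induction hypothesis gives $G(\partial b_j)\leq G(\partial b_i)$. Conclude by \eqref{eq:strong} and Lemma~\ref{lem:mono}.\qedhere
\end{itemize}
\end{proof}

\subsection{Binary profiles}
A profile in which all sets are singletons is a binary tree. Omitting braces, $\Phi$ acts on binary trees by
\[
\Phi(\nil,k)=k*\nil,\qquad \Phi(s*t,k)=\Phi(s,\Phi(t,k))*\Phi(t,k).
\]
Put $\langle s\rangle^0=\nil$, $\langle s\rangle^{j+1}=s*\langle s\rangle^j$ and $C_j=\langle\nil\rangle^j$. Note that $G(j[\{e\}0])=C_j$ for all $e\geq1$. Besides the number of leaves $L(t)$, we use two quantities given by $F(\nil)=E(\nil)=1$ and
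\[
F(s*t)=(F(s)+1)F(t),\qquad E(s*t)=(F(s)+1)E(t)+E(s).
\]
Thus $L(C_j)=j+1$, $F(C_j)=2^j$ and $E(C_j)=2^{j+1}-1$. Also $\|C_j\|=1$ for $j\geq1$.

\begin{lem}\label{lem:count}
For binary trees $t$ and $k$:
\begin{enumerate}
\item $\|\Phi(t,k)\|=\|k\|+2L(t)-1$;
\item $L(\Phi(t,k))=F(t)L(k)+E(t)$;
\item $F(\Phi(t,k))\geq(F(k)+1)^{F(t)}$;
\item $F(t)\leq L(\Phi(t,k))\leq 2^{L(t)-1}(L(k)+2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) to (3) hold for $t=\nil$. For $s*t$, put $u=\Phi(t,k)$ and $v=\Phi(s*t,k)$. The induction hypothesis for $s$ gives
\[
\|v\|=\|u\|+2L(s),\qquad L(v)=(F(s)+1)L(u)+E(s),\qquad F(v)\geq F(u)^{F(s)+1},
\]
and the induction hypothesis for $t$ concludes. Another induction gives $F(t)\leq2^{L(t)-1}$ and $E(t)\leq 2^{L(t)}-1$, so (4) follows from (2).
\end{proof}

\subsection{The worst case for skeletons}
The \textbf{depth} of a skeleton is the greatest number of nodes on a branch. Its \textbf{order} is its greatest edge label, and its \textbf{maximum} is its greatest node label. Let $W(\ell,r,m)$ be the greatest norm of a skeleton for which these are at most $\ell$, $r$ and $m$ respectively. By \cite[Lemma 4.1, Proposition 4.3]{cla15}, $W(\ell,r,m)$ is the norm of the thread $\tbs(\ell,r,m)$, where
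\[
\tbs(1,r,m)=m,\qquad \tbs(\ell+1,r,m)=m[\{r\}\tbs(\ell,r,m)].
\]
Threads are nested, so their greedy reductions attain $W$. Clearly $W(1,r,m)=0$, and $W(\ell,1,m)=\ell-1$ for $m\geq 1$.

For $m\geq1$, define operators on binary trees by $\Psi^m_1(k)=\langle k\rangle^m$ and
\[
\Psi^m_{j+1}(k)=u_{m-1},\qquad\text{where } u_0=k*\nil,\quad u_{i+1}=\Psi^m_j(u_i)*u_i.
\]
For $r\geq2$, define $\tau_\ell^{r,0}=\nil$ and $\tau_1^{r,m}=C_m$. For $\ell\geq2$ and $m\geq1$, define
\[
\tau^{2,m}_\ell=\Psi^m_\ell(\tau^{2,m}_{\ell-1}),\qquad
\tau^{r,m}_\ell=\Phi(\tau_\ell^{r-1,m-1},\tau^{r,m}_{\ell-1})\quad(r\geq3).
\]

\begin{thm}[Exact worst case]\label{thm:skel}
For $\ell,r\geq2$ and $m\geq1$, we have $W(\ell,r,m)=\|\tau_\ell^{r,m}\|$. If moreover $r,m\geq3$, then
\begin{align*}
2_{r-2}^{X}\leq W(\ell,r,m)&\leq 2_{r-2}^{9X}&&\text{for } m>r,\text{ where } X=(m-r+1)^{\ell-1}\log(m-r+1),\\
2_{m-2}^{Y/2}\leq W(\ell,r,m)&\leq 2_{m-2}^{5Y}&&\text{for } m\leq r,\text{ where } Y=\ell\log\ell.
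\end{align*}
\end{thm}
\begin{proof}
\emph{Exact value.} We show that $G(\tbs(\ell,r,m))\simeq\tau_\ell^{r,m}$ for $\ell,r\geq2$, by induction on $r$ and then on $\ell$. The case $m=0$ is trivial. For $m\geq1$, the derivative is $\tbs(\ell,r-1,m-1)$. The only exit is $G(\tbs(\ell-1,r,m)\cdot_{r-1}0)$. This is $C_m$ if $\ell=2$, and in all cases it is equivalent to $\tau_{\ell-1}^{r,m}$, by Lemma~\ref{lem:dead}(3). Theorem~\ref{thm:deriv} therefore settles the case $r\geq3$.

For $r=2$, Lemma~\ref{lem:dead}(1) gives $G(\tbs(j,1,m-1))\simeq g_j$, where $g_1=\emptyset*(\cdots(\emptyset*\nil))$ has $m-1$ stars and $g_{j+1}=\langle g_j\rangle^{m-1}$. Unfolding the definitions shows that $\Phi(g_j,\{k\})=\Psi_j^m(k)$, so Theorem~\ref{thm:deriv} applies again. For $r\geq3$, Lemma~\ref{lem:count}(1) now gives
\begin{equation}\label{eq:W}
W(\ell,r,m)=1+\sum_{j=2}^{\ell}\bigl(2L(\tau_j^{r-1,m-1})-1\bigr).
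\end{equation}

\emph{Lower bounds.} Suppose $m\geq r\geq3$ and put $\mu=m-r+2$. Let $\omega$ be either $L$ or $\log F$. Then $\omega(s*t)\geq\omega(s)+\omega(t)$ and $\omega(C_\mu)\geq\mu$. By induction on $j$,
\[
\omega(\Psi_j^\mu(k))\geq\alpha_j\,\omega(k),\qquad\text{where }\alpha_1=\mu,\quad\alpha_{j+1}=(\alpha_j+1)^{\mu-1}.
\]
Hence $\omega(\tau_\ell^{2,\mu})\geq\alpha$, where $\alpha=\alpha_1\cdots\alpha_\ell$. By \eqref{eq:W} we have $W(\ell,r,m)\geq L(\tau_\ell^{r-1,m-1})$, which is at least $\alpha$ if $r=3$. If $r\geq4$, Lemma~\ref{lem:count}(4) and (3) give
\[
L(\tau_\ell^{r-1,m-1})\geq F(\tau_\ell^{r-2,m-2})\geq 2_{r-4}^{F(\tau_\ell^{2,\mu})}.
\]
In both cases $W(\ell,r,m)\geq2_{r-3}^{\alpha}$. If $m>r$, then $\alpha\geq\alpha_\ell\geq 2^X$. If $m=r$, then $\alpha=(\ell+1)!\geq2^{Y/2}$. The case $m<r$ follows since $W$ is monotone in $r$.

\emph{Upper bounds.} Put $\Lambda^{r,m}=\sum_{j\leq\ell}L(\tau_j^{r,m})$. For $r,m\geq2$ and $j\geq 2$, Lemma~\ref{lem:count}(4) gives
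\[
L(\tau_j^{r+1,m+1})+2\leq2^{L(\tau_j^{r,m})}\bigl(L(\tau_{j-1}^{r+1,m+1})+2\bigr).
\]
For $j=1$ the left side is $m+4\leq2^{L(\tau_1^{r,m})}$. Multiplying these inequalities and summing over $j$, we get $\Lambda^{r+1,m+1}\leq2^{\Lambda^{r,m}+1}$. Hence
\begin{equation}\label{eq:Lambda}
2\Lambda^{r+1,m+1}\leq2^{2\Lambda^{r,m}}.
\end{equation}
Also $W(\ell,r,m)\leq2\Lambda^{r-1,m-1}$ for $r\geq 3$, by \eqref{eq:W}.

Suppose $m>r\geq 3$, and put $q=m-r+1\geq2$. By \eqref{eq:Lambda}, $W(\ell,r,m)\leq2_{r-3}^{2\Lambda^{2,q+1}}$. By induction on $j$,
\[
L(\Psi_j^{q+1}(k))\leq\gamma_jL(k),\qquad\text{where }\gamma_1=q+2,\quad\gamma_{j+1}=2(\gamma_j+1)^q.
\]
Since $3(\gamma_{j+1}+1)\leq(3(\gamma_j+1))^q$ and $3(\gamma_1+1)\leq q^4$, we have $\gamma_j\leq q^{4q^{j-1}}$. Therefore
\[
2\Lambda^{2,q+1}\leq4\gamma_1\cdots\gamma_\ell\leq4q^{8q^{\ell-1}}\leq2^{9X}.
\]

Suppose finally that $3\leq m\leq r$. By monotonicity we may assume $r>m$. Put $r'=r-m+2\geq3$. By \eqref{eq:Lambda}, $W(\ell,r,m)\leq2_{m-3}^{2\Lambda^{r',2}}$. The tree $\tau_j^{r'-1,1}$ is the left comb $((\nil*\nil)*\cdots)*\nil$ with $j+1$ leaves, for which $F=j+1$ and $E=(j+1)(j+2)/2$. By Lemma~\ref{lem:count}(2), $L(\tau_j^{r',2})\leq(j+1)^2L(\tau_{j-1}^{r',2})$. So $2\Lambda^{r',2}\leq4((\ell+1)!)^2\leq2^{5Y}$.
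\end{proof}

\subsection{On game situations}\label{sec:situations}
For $d\geq2$ and $n,p\geq0$, define binary trees by $t_d(0,p)=\nil$, $t_d(n,0)=C_n$ and
\begin{equation}\label{eq:t}
\begin{aligned}
t_2(n+1,p)&=\langle t_2(n,p)\rangle^p*t_2(n,p),\\
t_{d+1}(n+1,p+1)&=\Phi(t_d(n,p),C_{p+1}).
\end{aligned}
\end{equation}
The clauses agree where they overlap.

\begin{lem}\label{lem:t}
We have $G(n[\{d\}p])\simeq t_d(n,p)$. Moreover, $t_{d+1}(n,p)=t_d(n,p)$ whenever $d\geq\max(2,\min(n,p)+1)$.
\end{lem}
\begin{proof}
Both claims are immediate if $n=0$ or $p=0$. The only reduct of $a=(n+1)[\{2\}p]$ is $p[\{1\}a^-]$, whose profile is equivalent to $\langle G(a^-)\rangle^p$ by Lemma~\ref{lem:dead}(1). This proves the first claim for $d=2$. The skeleton $(n+1)[\{d+1\}(p+1)]$ has derivative $n[\{d\}p]$ and a single exit, $C_{p+1}$. So Theorem~\ref{thm:deriv} gives the induction step on $d$.

By \eqref{eq:t}, the second claim reduces by induction to the case $d=2$, $\min(n,p)=1$. There $t_3(1,p)=C_p*\nil=t_2(1,p)$. Also $t_3(n,1)=\Phi(C_{n-1},C_1)$ and $t_2(n,1)$ both satisfy the recursion $u_{n+1}=(u_n*\nil)*u_n$, so they are equal.
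\end{proof}

The first line of \eqref{eq:t} gives $L(t_2(n+1,p))=(p+1)L(t_2(n,p))+1$. It also gives $F(t_2(1,p))>2^p$ and $F(t_2(n+1,p))\geq F(t_2(n,p))^{p+1}$. Hence, for $n\geq 1$,
\begin{equation}\label{eq:t2}
L(t_2(n,p))=\sum_{i=0}^n(p+1)^i,\qquad \log F(t_2(n,p))\geq p(p+1)^{n-1}.
\end{equation}
The next two lemmas are needed only for the lower bound in Theorem~\ref{thm:games}(3).

\begin{lem}\label{lem:ratio}
Put $\rho(t)=E(t)/F(t)$. Then $\rho(t_d(n,p))\leq10$ for all $d\geq2$ and $n,p\geq0$.
\end{lem}
\begin{proof}
From the definitions, $\rho\geq1$ and
\[
\rho(s*t)=\rho(t)+\frac{E(s)}{F(s*t)}\leq\rho(t)+\frac{\rho(s)}{F(t)}.
\]
In particular, $\rho(\langle s\rangle^p)=1+E(s)\sum_{i=1}^p(F(s)+1)^{-i}\leq1+\rho(s)$. For $\rho_n=\rho(t_2(n,p))$, the bound $F(t_2(n,p))\geq2^n$ then gives $1+\rho_{n+1}\leq(1+\rho_n)(1+2^{-n})$. So $1+\rho_n\leq 4\exp(1)<11$. By Lemma~\ref{lem:t}, this also covers all cases with $\min(n,p)\leq1$.

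In the remaining cases the tree is $\Phi(t,C_p)$, with $F(C_p)\geq4$ and $\rho(C_p)<2$. It suffices to show, by induction on $t$, that
\[
\rho(v)\leq5\rho(k)\,\frac{F(v)}{F(v)+7}\qquad\text{whenever } v=\Phi(t,k)\text{ and }F(k)\geq4.
\]
For $t=\nil$ this holds because $\rho(v)\leq2\rho(k)$ and $F(v)\geq5$. For $s*t$, put $u=\Phi(t,k)$ and $x=F(u)\geq5$. The induction hypothesis gives $\rho(\Phi(s,u))\leq5\rho(u)$, and then
\[
\rho(v)\leq\rho(u)\Bigl(1+\frac5x\Bigr)\leq5\rho(k)\,\frac{x+5}{x+7}.
\]
Finally $F(v)\geq(x+2)x\geq\frac72(x+5)$, which implies $\frac{x+5}{x+7}\leq\frac{F(v)}{F(v)+7}$.
\end{proof}

\begin{lem}\label{lem:FL}
For $d\geq2$ and $n,p\geq1$, the tree $t=t_d(n,p)$ satisfies $\log F(t)\geq\frac{p}{p+11}L(t)$.
\end{lem}
\begin{proof}
If $d=2$, then \eqref{eq:t2} gives $\log F(t)/L(t)\geq p^2/(p+1)^2\geq p/(p+11)$. Otherwise $t=\Phi(s,C_p)$ with $s=t_{d-1}(n-1,p-1)$. Lemmas~\ref{lem:count} and~\ref{lem:ratio} give $L(t)\leq(p+11)F(s)$ and $\log F(t)\geq pF(s)$.
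\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
For finite $d$, Proposition~\ref{prop:corr} and Lemma~\ref{lem:t} give $N_d(n,p)=\|t_d(n,p)\|=N_e(n,p)$. Under the correspondence of Proposition~\ref{prop:corr}, the greedy play is the greedy reduction, which is longest by Proposition~\ref{prop:greedy}. Every finite play has finite depth, so $N_\infty(n,p)=N_e(n,p)$ as well. The greedy play for $d=\infty$ coincides with the one for any large enough finite $d$. This proves (1), and we may now assume that $d$ is finite.

Item (2) follows from \eqref{eq:t}, Lemma~\ref{lem:count}(1) and \eqref{eq:t2}.

For (3), put $s=t_{d-1}(n-1,p-1)$. Then $N_d(n,p)=2L(s)$ and $N_{d+1}(n+1,p+1)=2L(\Phi(s,C_p))$. By Lemma~\ref{lem:count}(4), the latter lies between $F(s)$ and $(p+3)2^{L(s)}$. Apply Lemma~\ref{lem:FL} to $s$.

For (4), note that $q\geq2$, $\nu\geq1$ and $2q^\nu\leq N_3(\nu+1,q)\leq4q^\nu$. This settles the case $e=3$. In (3) we have $N_d(n,p)\geq N_3(2,p)=2p+2$, so $N_{d+1}(n+1,p+1)\leq2^{N_d(n,p)}$. Applying this $e-3$ times, starting from $N_3(\nu+1,q)$, gives the upper bound. For $e\geq4$, Lemma~\ref{lem:count}(4) and (3), followed by \eqref{eq:t2}, give
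\[
N_e(n,p)\geq F(t_{e-2}(n-2,p-2))\geq2_{e-4}^{F(t_2(\nu,q-1))}\geq2_{e-3}^{(q-1)q^{\nu-1}}.\qedhere
\]
\end{proof}

\begin{exa}
For $n,p\geq2$ we get $N_4(n,p)=2(pF_{n-2}+E_{n-2})$. Here $F_0=E_0=1$ and, with $x=(F_j+1)^{p-2}$,
\[
F_{j+1}=(x+1)F_j,\qquad E_{j+1}=(x+1)E_j+x+(x-1)E_j/F_j.
\]
For $n=1,2,3,4$, the values of $N_\infty(n,n)$ are $2$, $6$, $30$ and $3474$. In general, $2_{n-2}^{1}\leq N_\infty(n,n)\leq2_{n-2}^{8}$ for $n\geq2$.
\end{exa}

\section{Skeletons and linear head reduction}\label{sec:lhr}

\subsection{Linear head reduction}
Rewrite a term $N$ at the top by the two rules
\[
\lambda x.P\mapsto P,\qquad (\lambda x.P)\,D\,Q_1\cdots Q_j\mapsto P\,Q_1\cdots Q_j,
\]
until it has the form $z\,N_1\cdots N_k$, with $z$ a variable or a constant. We call this the \textbf{core} of $N$; its level is at most $\lv(N)$. Each use of the second rule records a \textbf{definition} $D$ of $N$, for the variable $x$. (The pairs $(\lambda x,D)$ are the prime redexes of \cite{cla15}.) If $z$ has a definition, \textbf{linear head reduction} replaces this one occurrence of $z$ in $N$ by it. We write $\norm(N)$ for the length of the resulting reduction sequence.

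A term is \textbf{strongly locally scoped} (sls) if the definitions of all its subterms are closed. It is \textbf{$\eta$-long} if its core has type $\iota$, and its definitions and the arguments $N_i$ are $\eta$-long. With $D$ ranging over the definitions of $N$, the \textbf{local height} and \textbf{depth} of \cite{cla15} are
\begin{align*}
\lh(N)&=\max\bigl(\max_D\lh(D),\ 1+\max_i\lh(N_i)\bigr),\\
\depth(N)&=\max\bigl(1+\max_D\depth(D),\ \max_i\depth(N_i)\bigr).
\end{align*}
In both formulas, the second entry is omitted when $z$ is a constant.

A \textbf{closure} $(N,\sigma)$ is a term together with an assignment of closures to its free variables. The Krivine machine acts on a closure and a stack of closures by
\[
(P\,Q,\sigma,\pi)\to(P,\sigma,(Q,\sigma)\cdot\pi),\qquad
(\lambda x.P,\sigma,c\cdot\pi)\to(P,\sigma[x\mapsto c],\pi),
\]
and by the \emph{variable transition} $(x,\sigma,\pi)\to(\sigma(x),\pi)$. Environments are silently restricted to free variables. We use two known facts.
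\begin{itemize}
\item For a closed term $M:\iota$, $\norm(M)$ is the number of variable transitions of the machine started on $M$ with an empty stack \cite{dhr,dr}.
\item If $M\to_\beta M'$, then $\norm(M)\geq\norm(M')$ \cite[Proposition 5.12]{cla15}.
\end{itemize}
The second fact gives our lower bounds, since $\norm(\church{k}_2\,\id\,\bot)\geq k$. Note also that $\norm$ does not decrease when free variables are replaced by constants, or when the term is applied to constants.

\subsection{Simulation by skeletons}
The simulation of \cite[Proposition 5.36]{cla15} requires $\eta$-long terms. We extend it to all sls terms without expanding them, which is what makes the bounds sharp. For $N$ with core $z\,N_1\cdots N_k$, put $w(N)=0$ if $z$ is a constant, and otherwise
\[
w(N)=1+\max\bigl(\lv(z\,N_1\cdots N_k),\ w(N_1),\dots,w(N_k)\bigr).
\]
For $\eta$-long terms, $w\leq\lh$. In general, an immediate induction gives
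\begin{equation}\label{eq:w}
w(N)\leq\lh(N)+v\quad\text{if }\lv(N)\leq v\text{ and all variables of $N$ have level at most }v+1.
\end{equation}
Let $\Def(N)$ consist of the definitions of $N$ and, if $z$ is a variable, the members of all the $\Def(N_i)$.

For closures of sls terms, we define two relations by simultaneous induction. A skeleton $a$ \textbf{holds} $c$ if it has a child $\{e\}b$ such that $e>\lv(c)$ and $c$ fits $b$. A closure $c=(N,\sigma)$ \textbf{fits} $a$ if one of the following is true:
\begin{enumerate}
\item[(F1)] $w(N)\leq\rt(a)$, and $a$ holds all values of $\sigma$ and all $(D,\emptyset)$ with $D\in\Def(N)$;
\item[(F2)] $\lv(c)<\rt(a)$, and $a$ holds $c$.
\end{enumerate}
Both relations are preserved when a child is added to $a$, and holding does not depend on the root label.

\begin{prop}[Simulation]\label{prop:sim}
If $M:\iota$ is closed and sls, and $(M,\emptyset)$ fits $a$, then $\norm(M)\leq\norm(a)$.
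\end{prop}
\begin{proof}
We prove the following by induction on $\norm(a)$. If $c$ fits $a$ and $a$ holds each closure in $\pi$, then the machine makes at most $\norm(a)$ variable transitions from the state $(c,\pi)$ of type $\iota$.

First an observation. Suppose that $\rt(a)\geq1$, that $a$ holds $c'$ through the child $\{e\}b$, and that each closure in a stack $\pi'$ for $c'$ fits $a^-$. Then $a\leadsto a'=b\cdot_{e-1}a^-$, and $c'$ fits $a'$. The closures in $\pi'$ have level less than $\lv(c')\leq e-1$, so $a'$ holds them. By the induction hypothesis, the machine makes at most $\norm(a)-1$ variable transitions from $(c',\pi')$.

In case (F2), the closures in $\pi$ have level less than $\lv(c)\leq\rt(a^-)$, so they fit $a^-$ by (F2). Apply the observation to $(c,\pi)$.

In case (F1), the machine reaches the head $z$ of the core without any variable transition. On the way, it binds each abstracted variable to a definition of $N$ or to a closure from $\pi$, and $a$ holds all of these. If $z$ is a constant, the machine stops. Otherwise $\rt(a)\geq1$, and one variable transition leads to a state $(c',\pi')$ such that $a$ holds $c'$. The stack $\pi'$ consists of closures of $N_1,\dots,N_k$, followed by a suffix of $\pi$. The former fit $a^-$ by (F1). The latter have level less than $\lv(z\,N_1\cdots N_k)\leq\rt(a^-)$, so they fit $a^-$ by (F2). Apply the observation to $(c',\pi')$.
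\end{proof}

The \textbf{components} of a closed sls term $M$ are $M$ itself and the components of the members of $\Def(M)$. Members of $\Def(M)$ have smaller depth than $M$, no greater local height, and level less than the order of $M$. By induction on the depth, using (F1), we obtain the following. If $M:\iota$ has depth at most $\ell$ and order at most $r$, and $w\leq m$ on its components, then $(M,\emptyset)$ fits $\tbs(\ell,r,m)$. Hence
\begin{equation}\label{eq:MW}
\norm(M)\leq W(\ell,r,m).
\end{equation}

\subsection{Bounds for strongly locally scoped terms}

\begin{thm}\label{thm:eta}
Let $\ell,r,m\geq1$. Among closed $\eta$-long sls terms of type $\iota$ with depth at most $\ell$, order at most $r$ and local height at most $m$, the greatest value of $\norm$ is exactly $W(\ell,r,m)$.
\end{thm}
\begin{proof}
\emph{Upper bound.} This is \eqref{eq:MW}.

\emph{Lower bound.} Let $a^0\leadsto\dots\leadsto a^J$ be a longest reduction of $\tbs(\ell,r,m)$. Step $j$, which produces $a^j$, selects one edge and creates another. Call $j$ \emph{initial} if $j=0$ or if the selected edge is a copy of an edge of $a^0$. Otherwise it is a copy of the edge created at some step $\varphi(j)<j$. In that case $a^j$ is $(a^{\varphi(j)-1})^-$ with one more child, and we call $\varphi(j)-1$ the \emph{parent} of $j$.

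The indices thus form a forest whose roots are the initial indices. By induction on $j$, $\rt(a^j)$ is $m$ minus the number of proper ancestors of $j$. Moreover, each created edge at the root of $a^j$ was created at step $j$ or at an ancestor of $j$.

We define types and terms by downward recursion on $j$. Let $B_j=B_{k_1}\to\dots\to B_{k_q}\to\iota$, where $k_1<\dots<k_q$ enumerate $\varphi^{-1}(j)$, and take variables $x_j:B_j$. Put $R_J=\bot_\iota$, and $R_j=x_{j+1}\,(M_k)_{k\in\varphi^{-1}(j+1)}$ for $j<J$. Then put
\[
M_j=\begin{cases}
\lambda(x_k)_{k\in\varphi^{-1}(j)}.\,R_j&\text{if $j$ is not initial},\\
\lambda(x_k)_{k\in\varphi^{-1}(j)}.\,\bigl(\lambda(x_i)_{i\in I_j}.\,R_j\bigr)\,(M_i)_{i\in I_j}&\text{if $j$ is initial}.
\end{cases}
\]
Here $I_j$ is the set of initial $i\geq1$ such that $i-1$ lies in the tree rooted at $j$.

The variable $x_{j+1}$ occurs only in $R_j$. It is bound in $M_i$, where $i$ is $j$ or an ancestor of $j$. So $M_j$ is closed for initial $j$, and $M_0:\iota$ is sls and $\eta$-long. We check the three measures.
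\begin{itemize}
\item The head of $R_j$ is a variable only if $\rt(a^j)\geq1$, so $\lh(M_0)\leq m$.
\item If $j$ is initial and $a^j$ comes from the thread of depth $\ell'$, then for each $i\in I_j$, $a^i$ comes from the thread of depth $\ell'-1$. So $\depth(M_0)\leq\ell$.
\item For $j\geq1$, downward induction shows that $\lv(B_j)$ is less than the label of the edge selected at step $j$. So $M_0$ has order at most $r$.
\end{itemize}
Finally, run the machine on $M_0$. By induction on $j$, after $j$ variable transitions it is at $M_j$, its stack consists of closures of the $M_k$ with $\varphi(k)=j$, and every environment binds $x_k$ only to closures of $M_k$. Hence $\norm(M_0)=J$.
\end{proof}

Let $\mathrm{Lls}_r(h,\ell)$ be the greatest norm of an sls term with order, local height and depth at most $r$, $h$ and $\ell$. The estimates of \cite[Section 5.4.3]{cla15} are towers of height $r-2$ with tops $(h-1)^{\ell-1}$ and $(h+r+1)^\ell$.

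\begin{thm}
For $r,h\geq3$ and $\ell\geq2$, put $X=(h-1)^{\ell-1}\log(h-1)$. Then
\[
2_{r-2}^X\leq\mathrm{Lls}_r(h,\ell)\leq2_{r-2}^{9X}.
\]
\end{thm}
\begin{proof}
\emph{Upper bound.} Replacing free variables by constants and applying the term to constants preserves the hypotheses. So let $M:\iota$ be closed. Its variables and components have level at most $r-1$, and the arguments of its variables have level at most $r-2$. Applying \eqref{eq:w} to these arguments, each component $N$ satisfies
\[
w(N)\leq1+\max\bigl(r-1,\ (h-1)+(r-2)\bigr)=h+r-2.
\]
Conclude by \eqref{eq:MW} and Theorem~\ref{thm:skel}, with $m=h+r-2$.

\emph{Lower bound.} We adapt the terms of \cite{cla15}. Put $q=h-1$, $Q_0=\church{q}_{r-1}$ and $Q_{j+1}=\church{q}_r\,Q_j$. Then $Q_j$ has depth $j+1$ and $\beta$-reduces to the numeral $q^{q^j}$. The term
\[
\bigl(\lambda f\,y_{r-2}\cdots y_1.\ f^q(y_{r-2})\,y_{r-3}\cdots y_1\,\bot\bigr)\ Q_{\ell-2}\ \church{2}_{r-2}\cdots\church{2}_2\ \id
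\]
is sls, with order $r$, local height $h$ and depth $\ell$. It $\beta$-reduces to $\church{k}_2\,\id\,\bot$ with $k=2_{r-2}^X$.
\end{proof}

\subsection{Arbitrary terms}
In \cite{cla15}, height is defined by $\mathrm h(\bot)=0$, $\mathrm h(x)=1$, $\mathrm h(\lambda x.P)=\mathrm h(P)$ and $\mathrm h(P\,Q)=\max(\mathrm h(P),\mathrm h(Q)+1)$. Section 5.5.5 of that paper bounds the norm of an arbitrary term by a function of its order and height. No such bound exists.

\begin{exa}\label{ex:counter}
With all variables of type $\iota$, consider
\[
\bigl(\lambda x_1.\,\bigl(\lambda x_2.\,\cdots(\lambda x_k.\,x_k)\,x_{k-1}\cdots\bigr)\,x_1\bigr)\,\bot.
\]
For every $k\geq2$ this term has order $1$ and height $2$. Its head occurrence is successively $x_k,x_{k-1},\dots,x_1,\bot$, so its norm is $k$.
\end{exa}

The remedy is to count nested redexes. Define $H$ by the same clauses as $\mathrm h$, except that
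\[
H((\lambda x.P)\,Q)=1+\max(H(P),H(Q)).
\]
The two heights agree on $\beta$-normal terms.

\begin{thm}
For $r\geq2$ and $h\geq4$, the greatest norm of a term $M$ of order at most $r$ with $H(M)\leq h$ lies between $2_r^{h-4}$ and $2_r^{h+2}$.
\end{thm}
\begin{proof}
\emph{Upper bound.} We may assume that $M$ is closed. Replace each $\beta$-redex $(\lambda x.P)\,Q$ of $M$ by $i\,(\lambda x.P)\,Q$, where $i:C\to C$ is a fresh variable and $C$ is the type of $\lambda x.P$. The resulting term $M^\circ$ is $\beta$-normal, and $\lh(M^\circ)\leq\mathrm h(M^\circ)=H(M)$. Bind the new variables to identities and apply to constants, to obtain
\[
M'=(\lambda\vec\imath.\,M^\circ)\ \id\cdots\id\ \bot\cdots\bot\ :\ \iota.
\]
This term is closed and sls. It $\beta$-reduces to $M\,\bot\cdots\bot$, so $\norm(M)\leq\norm(M')$. Its variables have level at most $r+1$, so $w(M')\leq h+r$ by \eqref{eq:w}. The members of $\Def(M')$ are identities and constants, for which both the level and $w$ are at most $r+1$. Hence $(M',\emptyset)$ fits the skeleton $(h+r)[\{r+2\}(r+1)]$. By Propositions~\ref{prop:sim} and~\ref{prop:corr}, and Theorem~\ref{thm:games}(4) with $q=2$ and $\nu=h$,
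\[
\norm(M)\leq N_{r+2}(h+r,r+1)\leq2_{r-1}^{4\cdot2^h}=2_r^{h+2}.
\]

\emph{Lower bound.} We use a doubling construction in the style of \cite{beck}. For $f:A_{r-1}$, put $U_0[f]=\lambda x.\,f(f\,x)$ and $U_{k+1}[f]=(\lambda g.\,U_k[g])\,U_k[f]$. Then $H(U_k[f])=k+3$, and $\lambda f.\,U_k[f]$ $\beta$-reduces to the numeral $2^{2^k}$. The term
\[
(\lambda f.\,U_{h-4}[f])\ \church{2}_{r-1}\cdots\church{2}_2\ \id\ \bot
\]
has order $r$ and $H=h$. It $\beta$-reduces to $\church{k}_2\,\id\,\bot$ with $k=2_r^{h-4}$.
\end{proof}

Thus the growth rate $2_r^{\Theta(h)}$ announced in \cite{cla15} holds for the corrected height, and the coefficient of $h$ is $1$ at every order $r\geq2$. Unlike our results on games, skeletons and $\eta$-long terms, the last two theorems leave a constant undetermined at the top of the tower.

\end{document}
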